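\documentclass[10pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Zt}{\mathbf{Z}_{(2)}}
\newcommand{\ol}[1]{\overline{#1}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title{Orthogonal determinants and Parker's conjecture for reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Parker has conjectured that the invariant quadratic form on an absolutely irreducible orthogonal representation of a finite group, of even dimension, has a determinant of even valuation at every dyadic prime. We prove this statement for all split connected reductive groups in characteristic zero, and more generally for those which split over an extension unramified at the prime in question. The main point is that the $2$-part of Jantzen's sum formula, taken modulo $2$, collapses to a Weyl dimension polynomial times a linear function.
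\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper determines the power of $2$, up to squares, in the determinant of the invariant quadratic form on an irreducible representation of a reductive group.

Let $V$ be an absolutely irreducible representation of some group over a field $K$ of characteristic $0$, and suppose that it preserves a non-degenerate symmetric bilinear form. The form is unique up to a scalar. If $\dim V$ is even, its determinant is therefore a well-defined class
\[
\det V \in K^\times/K^{\times 2},
\]
called the \emph{orthogonal determinant}. Every odd prime $p$ occurs: it is the orthogonal determinant of the $(p-1)$-dimensional reflection representation of $S_p$, and up to sign that of the adjoint representation of $\SL_p$. Parker noticed that for finite groups the prime $2$ never seems to occur.

\subsection{The work of Nebe--Parker, of Hoyer and of Jantzen}

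Nebe and Parker \cite{NP} attach a square class $\det \chi$ in the character field $\Q(\chi)$ to every \emph{orthogonally stable} character $\chi$ of a finite group. These include the irreducible orthogonal characters of even degree. Parker's conjecture says that $\det\chi$ has even valuation at every dyadic prime. It is supported by the tables of Breuer, Nebe and Parker \cite{BNP}. Nebe \cite{N22} proved it for solvable groups, and Hoyer \cite{H1,H2} proved it for finite Coxeter groups and for $\GL_n(q)$ with $q$ odd.

The same question makes sense for a split reductive group. Here the determinant is given in principle by the sum formula of Jantzen \cite{J77} and Andersen \cite{A83}. However, the exponent of $2$ comes out as a signed sum of dimensions whose length grows with the highest weight, and its parity is not apparent. The closest earlier work known to us is that of Gow--Willems \cite{GW} and Garibaldi--Nakano \cite{GN} on these forms in characteristic $2$, and Nebe's determinant formulas for tensor symmetrizations \cite{N24}. As far as we know, the analogue of Parker's conjecture for reductive groups has been neither stated nor proved before.

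\subsection{Outline of results}

We settle the question for all types and all highest weights.

\begin{thm}\label{main}
Let $K$ be a number field, $\mathfrak p$ a dyadic prime of $K$, and $G$ a connected reductive group over $K$ which splits over an unramified extension of $K_{\mathfrak p}$. Let $V$ be an absolutely irreducible orthogonal representation of $G$ over $K$, of even dimension. Then $\det V$ has even valuation at $\mathfrak p$.

In particular, if $G$ is split over $\Q$ then $\det V$ is represented by an odd integer.
\end{thm}

Some hypothesis at $\mathfrak p$ is necessary, as one sees from $\SO(q)$ for a form $q$ of dimension $4$ and determinant $2$.

\begin{cor}\label{finite}
In the setting of Theorem \ref{main}, let $\Gamma\subset G(K)$ be a finite subgroup whose character $\chi$ on $V$ is orthogonally stable. If $\mathfrak p$ has odd ramification index over $\Q(\chi)$, then $\chi$ satisfies Parker's conjecture at the prime below $\mathfrak p$.
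\end{cor}

Indeed, the image of $\det\chi$ in $K^\times/K^{\times2}$ is $\det V$, by the definition of orthogonal stability.

\begin{remark}
We do not prove Parker's conjecture for arbitrary finite groups. Our argument depends on highest weight theory, and it ends with a short verification for each type of root system.
\end{remark}

Here is the plan of the proof. The sum formula splits into one sum $J_\ell$ for each power $\ell$ of $2$. Modulo $2$, the terms of $J_\ell$ only see the Weyl polynomial of a subsystem $\Psi$ of the root system. We may also change their signs freely, and a suitable choice makes most of $J_\ell$ an alternating polynomial whose degree is just one above the minimum. That part is described by a single vector $\xi$ (Proposition \ref{key}). The remaining terms are handled by an exact first moment formula (Lemma \ref{moment}). We then compute $\xi$ from the eigenvalues of certain sums of reflections.

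\subsection{Precise statement of results}

Let $\mathfrak g$ be a split semisimple Lie algebra over $\Q$, and $U_\Z$ Kostant's integral form of its enveloping algebra. For a dominant weight $\lambda$, let $V(\lambda)$ be the irreducible module with highest weight vector $v_+$, and put $V_\Z=U_\Z v_+$. Let $C$ be the contravariant form with $C(v_+,v_+)=1$, and let $\Delta(\lambda)$ be its determinant on $V_\Z$. This is a positive integer, defined whether or not $V(\lambda)$ is self-dual.

\begin{thm}\label{precise}
Suppose that $\dim V(\lambda)$ is even, and that $\lambda$ is self-dual on each simple factor of type $A_{2m}$. Then the $2$-adic valuation of $\Delta(\lambda)$ is even.
\end{thm}

Neither hypothesis can be dropped. The $3$-dimensional representation of $\SL_2$ has $\Delta=2$, and the $6$-dimensional representation $\Sym^2$ of $\SL_3$ has $\Delta=8$.

\section{Notation}

\begin{itemize}
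\item We write $v$ for the $2$-adic valuation and $\Zt$ for its valuation ring in $\Q$. Elements of $2\Zt$ are called \emph{even}, and units of $\Zt$ are called \emph{odd}. Unless another modulus is given, congruences are modulo $2\Zt$.

\item $\Phi$ is a reduced root system in a Euclidean space, with Weyl group $W$, root lattice $Q$, weight lattice $P$ and Weyl vector $\rho$. The Weyl group of a subsystem $\Psi$ is $W_\Psi$.

\item For a vector $x$ and a root $\alpha$ we put $x_\alpha=\langle x,\alpha^\vee\rangle$. The Weyl polynomial is $D(x)=\prod_{\alpha>0}x_\alpha/\rho_\alpha$. It takes integer values on $P$. We always write $\mu=\lambda+\rho$, so that $\dim V(\lambda)=D(\mu)$.

\item For $\nu\in P$ and an integer $\ell\geq1$ we put $\Phi(\nu,\ell)=\{\alpha\in\Phi : \ell\mid\nu_\alpha\}$. This is a root system.

\item If $g$ is a polynomial, $\sum_{s=1}^b g(s)$ is regarded as a polynomial in $b$. At an integer $b<0$ its value is $-\sum_{s=b+1}^0g(s)$.
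\end{itemize}

We use three standard facts. Every $W$-alternating polynomial is $D$ times an invariant polynomial. The polynomial $D$ is harmonic. Finally, $D$ vanishes at every weight shorter than $\rho$.

\section{Contravariant forms}

\subsection{Comparison with the invariant form}

\begin{lemma}\label{compare}
If $V(\lambda)$ is self-dual, then it carries an invariant bilinear form of determinant $\pm\Delta(\lambda)$ on $V_\Z$.
\end{lemma}

\begin{proof}
Let $\omega$ be the Chevalley involution, so that $C(Xu,u')=-C(u,\omega(X)u')$ for $X\in\mathfrak g$. Let $v_-$ be the image of $v_+$ under the standard lift of the longest element of $W$; then $U_\Z v_-=V_\Z$. By self-duality there is a linear automorphism $\tau$ of $V(\lambda)$ with $\tau v_+=v_-$ and $\tau(Xu)=\omega(X)\tau(u)$. It maps $V_\Z$ onto itself, so $\det\tau=\pm1$. The form $C(\tau u,u')$ is invariant and has the required determinant.
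\end{proof}

\subsection{The sum formula}

Taking dimensions in the sum formula \cite[II.8.17--8.19]{Jbook} gives
\[
v(\Delta(\lambda))=-\sum_{\alpha>0}\ \sum_{0<r<\mu_\alpha}v(r)\,D(\mu-r\alpha).
\]
Hence
\begin{equation}\label{sumformula}
v(\Delta(\lambda))=-\sum_{\ell=2,4,8,\dots}J_\ell(\mu),\qquad\text{where}\quad
J_\ell(\mu)=\sum_{\alpha>0}\ \sum_{0<\ell s<\mu_\alpha}D(\mu-\ell s\alpha).
\end{equation}
We will show that, under the hypotheses of Theorem \ref{precise}, each $J_\ell(\mu)$ is even.

\subsection{Odd dimensions}

The next lemma is well known. It is the counterpart of Macdonald's criterion \cite{M71} for symmetric groups.

\begin{lemma}\label{odd}
If $\nu\in P$ and $D(\nu)$ is odd, then $|\Phi(\nu,2^k)|=|\Phi(\rho,2^k)|$ for all $k$.
\end{lemma}

\begin{proof}
We may assume that $\nu$ is dominant, and it is regular. By Weyl's character formula, $\prod_{\alpha>0}(1-t^{\nu_\alpha})/(1-t^{\rho_\alpha})$ is a polynomial in $t$. Its order at a primitive $2^k$-th root of unity is $\frac12(|\Phi(\nu,2^k)|-|\Phi(\rho,2^k)|)$. These non-negative numbers, for $k\geq 1$, add up to $v(D(\nu))=0$.
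\end{proof}

\section{Calculation of the sums $J_\ell$}

\subsection{Overview}

Throughout this section $\ell\geq2$ is a power of $2$, and except in Lemma \ref{moment} we assume that $D(\mu)$ is even. Put
\[
\Psi=\Phi(\mu,\ell)\ \subset\ \Phi'=\Phi(\mu,\ell/2).
\]
We first dispose of the roots in those components of $\Phi'$ which have even Coxeter number. We then treat the other roots, one $W_\Psi$-orbit at a time.

\subsection{The first moment}

\begin{lemma}\label{moment}
Let $\Phi$ be irreducible with Coxeter number $h$. For every dominant weight $\lambda$,
\[
\sum_{\alpha>0}\ \sum_{0<r<\mu_\alpha}r\,D(\mu-r\alpha)=\frac{D(\mu)}{2(h+1)}\sum_{\alpha>0}\lambda_\alpha\,(h+1-\lambda_\alpha-2\rho_\alpha).
\]
In particular, if $h$ is even then the left side lies in $D(\mu)\Zt$.
\end{lemma}

\begin{proof}
Consider the polynomial
\[
T_\alpha(x)=\sum_{r=1}^{x_\alpha-1}rD(x-r\alpha)-\tfrac12x_\alpha D(x).
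\]
It has degree at most $\deg D+2$. The summation convention and the relation $D(x-x_\alpha\alpha)=-D(x)$ give $T_{-\alpha}=T_\alpha$. Also $T_{w\alpha}(wx)=\det(w)T_\alpha(x)$. So $\sum_{\alpha>0}T_\alpha$ is alternating, and equals $D\cdot(q+c)$ for an invariant quadratic form $q$ and a constant $c$.

To find $q$, let $u$ be the unit coordinate in the direction of $\alpha$, and view $D=D(u)$ as an odd function of $u$. The part of $T_\alpha$ of degree $\deg D+2$ is
\[
I_\alpha=\int_0^{x_\alpha}rD(x-r\alpha)\,dr=-\frac{2}{|\alpha|^2}\int_0^u tD(t)\,dt .
\]
Since $D$ is harmonic, the Laplacian of the last integral is
\[
D+uD'-\int_0^utD''(t)\,dt=2D .
\]
Thus $\nabla^2I_\alpha=-4|\alpha|^{-2}D=-\frac12D\,\nabla^2(x_\alpha^2)$. On the other hand, $q$ is a multiple of $|x|^2$ and $2\deg D=h\cdot\operatorname{rank}\Phi$, so $\nabla^2(Dq)=(h+1)D\,\nabla^2q$. Therefore
\[
q(x)=-\frac1{2(h+1)}\sum_{\alpha>0}x_\alpha^2 .
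\]
The left side of the lemma is $D(\mu)\bigl(q(\mu)+c+\frac12\sum_{\alpha>0}\mu_\alpha\bigr)$. It vanishes for $\mu=\rho$, because $\rho-r\alpha$ is shorter than $\rho$ when $0<r<\rho_\alpha$. This determines $c$ and gives the formula. If $h$ is even, each term $\lambda_\alpha(h+1-\lambda_\alpha-2\rho_\alpha)$ is even.
\end{proof}

\begin{cor}\label{evenh}
Let $\Theta$ be an irreducible component of $\Phi'$ with even Coxeter number. Then the roots of $\Theta$ make an even contribution to $J_\ell(\mu)$.
\end{cor}

\begin{proof}
Let $D_\Theta$ be the Weyl polynomial of $\Theta$. The vector $y=2\mu/\ell$ is integral, dominant and regular for $\Theta$. Subtracting $\frac\ell2r\alpha$ from $\mu$, with $\alpha\in\Theta$ and $r\in\Z$, does not change $\mu_\beta$ for $\beta\in\Phi'\setminus\Theta$, and does not change $v(\mu_\beta)$ for $\beta\notin\Phi'$. So there is $c\in\Q^\times$ such that
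\[
v\bigl(D(\mu-\tfrac\ell2r\alpha)\bigr)=v\bigl(cD_\Theta(y-r\alpha)\bigr)
\]
for all such $\alpha$ and $r$. The terms of $J_\ell$ are those with $r$ even, so the contribution is congruent to
\[
c\sum_{\alpha\in\Theta^+}\ \sum_{0<r<y_\alpha}(1+r)\,D_\Theta(y-r\alpha).
\]
The sum with weight $1$ is zero, by the substitution $r\mapsto y_\alpha-r$. By Lemma \ref{moment}, what remains lies in $cD_\Theta(y)\Zt=D(\mu)\Zt$.
\end{proof}

\subsection{Localization}\label{localization}

Put $x_0=\mu/\ell$. For $\alpha\notin\Psi$ the valuation of $x_\alpha$ is constant on $x_0+P$. So there is a rational multiple $F$ of $\prod_{\alpha\in\Psi^+}x_\alpha$ such that
\[
v(F(x))=v(D(\ell x))\qquad\text{for all }x\in x_0+P .
\]
In particular $F$ takes values in $\Zt$ on $x_0+P$, the value $F(x_0)$ is even, and
\begin{equation}\label{JF}
J_\ell(\mu)\equiv\sum_{\alpha>0}\ \sum_{0<s<(x_0)_\alpha}F(x_0-s\alpha).
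\end{equation}
If $F$ is even on all of $x_0+Q$, then $J_\ell(\mu)$ is even. \emph{From now on we therefore assume that there is $x_1\in x_0+Q$ with $F(x_1)$ odd.} Note that this forces $\Psi\neq\emptyset$.

Write $x\mapsto\ol x$ for the orthogonal projection onto the space of $W_\Psi$-fixed vectors. Let $O$ be a $W_\Psi$-orbit in $\Phi\setminus\Psi$. The vector $\omega_O=\ol{\alpha^\vee}$ is the same for all $\alpha\in O$. The polynomial $\sum_{\alpha\in O}F(s_\alpha x)$ is $W_\Psi$-alternating and homogeneous of the same degree as $F$. Hence
\begin{equation}\label{kappa}
\sum_{\alpha\in O}F(s_\alpha x)=\kappa_OF(x)
\end{equation}
for some $\kappa_O\in\Q$. Being an eigenvalue of an element of $\Z[W]$, the number $\kappa_O$ is an integer. (The $W$-module generated by $F$ is the representation attached to $\Psi$ by Macdonald \cite{M72}.) The values of $\kappa_O$ that we need are computed in the Appendix.

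\subsection{The obstruction vector}

Let $\Theta$ be a union of components of $\Phi'$ with even Coxeter numbers, possibly empty. We call $\Theta$ \emph{sufficient} if no $W_\Psi$-orbit in $\Phi\setminus(\Psi\cup\Theta)$ is equal to its negative.

\begin{remark}\label{sufficient}
If $O=-O$, then each $\alpha\in O$ satisfies $\ol\alpha=0$ and $2(x_0)_\alpha\in\Z$. So $\alpha$ lies both in the span of $\Psi$ and in $\Phi'$. In a component of $\Phi'$ of type $A$, every root in the span of $\Psi$ belongs to $\Psi$. Hence $\Theta$ is sufficient as soon as it contains all components of $\Phi'$ which are not of type $A$.
\end{remark}

Given a sufficient $\Theta$, choose a set $\mathcal O$ containing one orbit from each pair $\{O,-O\}$ in $\Phi\setminus(\Psi\cup\Theta)$, and put
\[
\xi=\sum_{O\in\mathcal O}\kappa_O\,\omega_O .
\]

\begin{prop}\label{key}
We have $J_\ell(\mu)\equiv F(x_0)\,\langle x_0-x_1,\xi\rangle$.
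\end{prop}

\begin{proof}
In \eqref{JF}, the roots of $\Theta$ contribute an even amount by Corollary \ref{evenh}. Each $\alpha\in\Psi$ contributes zero, by the substitution $s\mapsto(x_0)_\alpha-s$.

For $\alpha\notin\Psi$, let $\theta_\alpha\in(0,1)$ be the fractional part of $(x_0)_\alpha$. It depends only on the $W_\Psi$-orbit of $\alpha$. Define the polynomial
\[
S_\alpha(x)=\sum_{s=1}^{x_\alpha-\theta_\alpha}F(x-s\alpha).
\]
It takes values in $\Zt$ on $x_0+Q$, and for $\alpha>0$ the contribution of $\alpha$ to \eqref{JF} is $S_\alpha(x_0)$. The summation convention gives $S_{-\alpha}=-S_\alpha-F$. As $F(x_0)$ is even, we get $S_{-\alpha}(x_0)\equiv S_\alpha(x_0)$. So we may replace the positive roots by any set of representatives up to sign, and
\[
J_\ell(\mu)\equiv\sum_{O\in\mathcal O}S_O(x_0),\qquad S_O=\sum_{\alpha\in O}S_\alpha .
\]

Now $S_O$ is $W_\Psi$-alternating, of degree at most $\deg F+1$. So $S_O=F\cdot(L_O+c_O)$, where $L_O$ is a $W_\Psi$-invariant linear form and $c_O$ is a constant. Taking the parts of degree $\deg F+1$ gives
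\[
F(x)L_O(x)=\sum_{\alpha\in O}\int_0^{x_\alpha}F(x-s\alpha)\,ds .
\]
Differentiate along a $W_\Psi$-fixed vector $z$. Since $F$ is constant in that direction, \eqref{kappa} gives $L_O(z)=\kappa_O\langle z,\omega_O\rangle$. By invariance the same formula holds for all vectors $z$. Hence
\[
\sum_{O\in\mathcal O}S_O(x)=F(x)\bigl(\langle x,\xi\rangle+c\bigr)
\]
for a constant $c$. Evaluating at $x_1$, where $F$ is odd, shows that $\langle x_1,\xi\rangle+c\in\Zt$. Evaluating at $x_0$, where $F$ is even, now gives the result.
\end{proof}

The component of $\alpha^\vee$ in the span of $\Psi$ is a coweight of $\Psi$. Let $\pi(\Psi)$ be the finite group of coweights of $\Psi$ modulo coroots. The class of this component in $\pi(\Psi)$ depends only on the orbit $O$ of $\alpha$, and we denote it by $[O]$.

\begin{cor}\label{criterion}
If $\langle Q,\xi\rangle\subset\Zt$, then $J_\ell(\mu)$ is even. This applies in particular if
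\[
\eta=\sum_{O\in\mathcal O}\kappa_O[O]\in\pi(\Psi)
\]
has odd order.
\end{cor}

\begin{proof}
The first assertion follows from Proposition \ref{key}, since $x_0-x_1\in Q$. If $N\eta=0$ with $N$ odd, then $N\xi$ lies in the coroot lattice of $\Phi$.
\end{proof}

\section{Vanishing of the obstruction}

In \S\S\ref{blocks}--\ref{exceptional} the system $\Phi$ is irreducible, and we keep the assumptions of \S\ref{localization}.

\subsection{Blocks of coordinates}\label{blocks}

For the classical types we use the standard coordinates on $\R^n$. In type $A_{n-1}$ we represent weights by vectors in $\Z^n$, as for $\GL_n$, and we divide the coordinates of $x_0$ into \emph{blocks} according to their fractional parts.

In types $B_n$, $C_n$ and $D_n$ we first change the signs of the coordinates so that all fractional parts lie in $[0,\frac12]$. The coordinates with fractional part $0$ or $\frac12$ are called \emph{special}. Only the others are divided into blocks.

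In all cases $\Psi$ consists of the roots $e_a-e_b$ with $a\neq b$ in the same block, together with some roots supported on the special coordinates. Accordingly
\[
F=F_{\mathrm{sp}}\prod_BD_B ,
\]
where $D_B$ is the Weyl polynomial of $\GL_{m_B}$ in the $m_B$ coordinates of the block $B$, and $F_{\mathrm{sp}}$ involves only the special coordinates. By moving the coordinates in the blocks by integers we can make every $D_B$ equal to $1$. So $F_{\mathrm{sp}}$ takes values in $\Zt$ on $x_0+Q$, and consequently each $D_B(x_1)$ is odd.

Let $\theta_B$ be the fractional part belonging to $B$, and put
\[
a_B(x)=\frac1{m_B}\sum_{a\in B}x_a-\theta_B-\frac{m_B-1}2 .
\]
For $x\in x_0+Q$ we have $m_Ba_B(x)\in\Z$. We also have $D_B(x)a_B(x)\in\Z$, because this number is zero or, up to sign, the trace of $E_{11}\in\mathfrak{gl}_{m_B}$ on an irreducible representation of $\GL_{m_B}$. It follows that $a_B(x_1)\in\Zt$, and that
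\[
c_B=F(x_0)\,a_B(x_0)
\]
lies in $\Zt$ and is even when $m_B$ is odd.

Take for $\Theta$ the set of all roots supported on the special coordinates; it is empty in type $A$. It is a union of components of $\Phi'$, all with even Coxeter number. It is sufficient, because every other root outside $\Psi$ has non-zero coordinate sum on some block.

For $\alpha\in O$ let $n_B(O)\in\Z$ be the coordinate sum of $\alpha^\vee$ on $B$. The $W_\Psi$-fixed space is spanned by the indicator vectors of the blocks and possibly some special coordinate vectors. Therefore
\[
\langle x_0-x_1,\omega_O\rangle\in\sum_Bn_B(O)\bigl(a_B(x_0)-a_B(x_1)\bigr)+\Z ,
\]
and Proposition \ref{key} becomes
\begin{equation}\label{classical}
J_\ell(\mu)\equiv\sum_{m_B\text{ even}}k_Bc_B,\qquad k_B=\sum_{O\in\mathcal O}\kappa_O\,n_B(O).
\end{equation}

\subsection{Types $B$, $C$ and $D$}

Let $m_B$ be even. We claim that $k_B$ is even. Up to sign, the roots with $n_B\neq0$ are of three kinds.
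\begin{itemize}
\item The roots $e_a\pm e_b$ with $a\in B$ and $b\notin B$. They have $n_B=1$, and the sum of $\kappa_O$ over their orbits is even by Lemma \ref{appclassical}(2).
\item The roots $e_a+e_b$ with $a\neq b$ in $B$. They have $n_B=2$.
\item The roots $e_a$ or $2e_a$ with $a\in B$. They have $\kappa_O=0$ by Lemma \ref{appclassical}(3).
\end{itemize}
So $J_\ell(\mu)$ is even, by \eqref{classical}.

\subsection{Type $A_{n-1}$}

By Lemma \ref{odd} applied to $\ell x_1$, the coordinates of $\mu$ are distributed as evenly as possible modulo $\ell$. So there is an $m$ such that every block has size $m$ or $m+1$. By Lemma \ref{appclassical}(1),
\[
k_B\equiv\sum_{B'\neq B}\min(m_B,m_{B'}).
\]
Let $m_B$ be even. If $m_B=m$, then every term is even. If $m_B=m+1$, then $k_B\equiv n-m_B\equiv n$. Hence $J_\ell(\mu)$ is even unless $m$ and $n$ are both odd, and in that case
\[
J_\ell(\mu)\equiv F(x_0)\sum_{m_B\text{ even}}a_B(x_0).
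\]

This is the one place where we need $\lambda$ to be self-dual. Normalize the middle coordinate of $\mu$ to be $0$. The set of coordinates of $x_0$ is then stable under negation, which permutes the blocks and preserves their sizes. So the means of the blocks of even size add up to $0$, and
\[
\sum_{m_B\text{ even}}a_B(x_0)\in-\sum_{m_B\text{ even}}\bigl(\theta_B+\tfrac12\bigr)+\Z .
\]
The block with $\theta_B=0$ has odd size, a block with $\theta_B=\frac12$ contributes an integer, and the other blocks come in pairs $\theta,1-\theta$. So the sum is an integer, and $J_\ell(\mu)$ is even.

\subsection{The exceptional types}\label{exceptional}

All five exceptional systems have even Coxeter number, so $J_2(\mu)$ is even by Corollary \ref{evenh}. Let $\ell\geq4$ and $\nu=\ell x_1$. Then $D(\nu)$ is odd, $\Psi=\Phi(\nu,\ell)$ and $\Phi'=\Phi(\nu,\ell/2)$.

We first list the possibilities for the coroot systems $\Phi(\nu,2^k)^\vee$. Their sizes are given by Lemma \ref{odd}, since the number of coroots of height $j$ is the number of exponents which are at least $j$ \cite{K59}. Each of them is the even part of a $\Z/2$-grading of the previous one. The possible even parts are known from the classification of inner involutions. Those of $A_{n-1}$ are $A_{a-1}A_{n-a-1}$; those of $D_n$ are $D_aD_{n-a}$ and $A_{n-1}$; those of $C_3$ are $C_3$, $C_2A_1$ and $A_2$. For the exceptional systems themselves, the even part is determined by its size. A grading with no even roots is only possible on a system $A_1^j$. This leaves the following table, in which the number of positive roots is shown in brackets.
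\[
\begin{array}{c|llll}
 & 2^k=2 & 2^k=4 & 2^k=8 & 2^k=16\\ \hline
G_2 & A_1^2\ (2) & A_1\ (1) & & \\
F_4 & C_3A_1\ (10) & A_2A_1\ (4) & A_1\ (1) & \\
E_6 & A_5A_1\ (16) & A_2^2A_1\text{ or }A_3A_1\ (7) & A_1^2\ (2) & \\
E_7 & A_7\ (28) & A_4A_2\ (13) & A_2A_1^2\ (5) & A_1\ (1)\\
E_8 & D_8\ (56) & D_5A_3\ (26) & D_3D_2A_2\ (11) & A_1^4\ (4)
\end{array}
\]
All later entries are empty. We verify Corollary \ref{criterion} in each case, using Remark \ref{sufficient} to see that the chosen $\Theta$ is sufficient. The \emph{type} of an orbit is defined in the Appendix.

\medskip
\noindent\textbf{Case 1: $G_2$ with $\ell=4$, and $F_4$ with $\ell=8$.}
Here $\Psi=\{\pm\beta\}$, and we take $\Theta=\emptyset$. Roots orthogonal to $\beta$ have trivial class. For $O=\{\alpha,s_\beta\alpha\}$, equation \eqref{kappa} gives directly
\[
\kappa_O=2-\langle\alpha,\beta^\vee\rangle\langle\beta,\alpha^\vee\rangle .
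\]
So $\kappa_O[O]\in\Z/2$ is non-zero exactly when the product of the two Cartan integers is $1$ or $3$. There are $8$ such roots $\alpha$ in $G_2$ and $16$ in $F_4$. They account for $2$ and $4$ members of $\mathcal O$ respectively, so $\eta=0$.

\medskip
\noindent\textbf{Case 2: $E_6$ with $\ell=8$, $E_7$ with $\ell=8,16$, and $E_8$ with $\ell=16$.}
Take $\Theta=\emptyset$. The $2$-part of $\pi(\Psi)$ has one factor $\Z/2$ for each component $\{\pm\beta\}$ of type $A_1$. The orbits with non-zero class in this factor are those not orthogonal to $\beta$. They have type $(2)$, $(2,2)$, $(2,2,2)$, $(3,2)$ or $(3,2,2)$, since an orbit of type $(2,2,2,2)$ would be its own negative. By Lemma \ref{appsimplylaced}, $\kappa_O$ is odd only for type $(2)$.

Consider the system of roots orthogonal to $\Psi\setminus\{\pm\beta\}$. Let $\Sigma$ be its irreducible component containing $\beta$, with Coxeter number $h_\Sigma$. The orbits of type $(2)$ in question consist of the $4h_\Sigma-8$ roots $\alpha\in\Sigma$ with $\langle\alpha,\beta^\vee\rangle=\pm1$. They account for $h_\Sigma-2$ members of $\mathcal O$.

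In $E_6$ the orthogonal complement of a root is $A_5$. In $E_7$ with $\ell=8$, the complement of $A_2$ is $A_5$, and so $\Sigma=A_3$. In $E_7$ with $\ell=16$ we have $\Sigma=E_7$. In $E_8$ the complement of three orthogonal roots is $D_4A_1$. In every case $h_\Sigma$ is even, so $\eta$ has odd order.

\medskip
\noindent\textbf{Case 3: $E_7$ and $E_8$ with $\ell=4$.}
Take $\Theta=\Phi'$. For $E_7$ the group $\pi(\Psi)$ has order $15$. For $E_8$ the system $\Psi$ has rank $8$, so $\xi=0$.

\medskip
\noindent\textbf{Case 4: $E_6$ with $\ell=4$.}
Take $\Theta=\Phi'=A_5A_1$. The other roots are the weights of $\Lambda^3(\Q^6)\otimes\Q^2$.

Suppose that $\Psi=A_2^2A_1$. Then $\mathcal O$ consists of one orbit of type $(2)$ and one of type $(3,3,2)$, with $\kappa_O=1$ and $3$. Both have non-zero class in the $2$-part $\Z/2$ of $\pi(\Psi)$. So $\eta$ has odd order.

Suppose that $\Psi=A_3A_1\subset A_5$. Choose for $\mathcal O$ the orbits involving the positive weight of $\Q^2$. Two of them have type $(4)$, with $\kappa_O=1$ and opposite classes. The third has type $(6,2)$, with $\kappa_O$ even and class of order $2$. So $\eta=0$.

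\medskip
\noindent\textbf{Case 5: $F_4$ with $\ell=4$.}
Take $\Theta=\Phi'$. View the coroots as the following linear forms in orthogonal coordinates $y_1,y_2,y_3,z$:
\[
\pm2y_i,\quad\pm y_i\pm y_j,\quad\pm2z,\qquad\pm y_i\pm z,\quad\pm y_1\pm y_2\pm y_3\pm z .
\]
We can arrange that the first three families form $C_3A_1$, and that $\Psi^\vee$ consists of the $y_i-y_j$ and $\pm2z$. Then we may take $\mathcal O$ to consist of the orbits with coroots
\[
\{y_i\pm z\},\qquad\{y_1+y_2+y_3\pm z\},\qquad\{y_1+y_2+y_3-2y_i\pm z\}.
\]
All three have non-zero class in the $2$-part $\Z/2$ of $\pi(\Psi)$. By Lemmas \ref{appclassical}(2), \ref{appclassical}(1) and \ref{appF4}, the numbers $\kappa_O$ are respectively even, $1$ and $-1$. So $\eta$ has odd order.

\medskip
\noindent\textbf{Case 6: $E_8$ with $\ell=8$.}
Take $\Theta=\Phi'=D_5A_3$. We have $\Psi=D_3D_2A_2$, with $D_3D_2\subset D_5$ and $A_2\subset A_3$. The roots outside $\Theta$ are the weights of
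\[
(\mathbf{16}\otimes\mathbf 4)\oplus(\ol{\mathbf{16}}\otimes\ol{\mathbf 4})\oplus(\mathbf{10}\otimes\mathbf 6).
\]
The $W_\Psi$-fixed space is spanned by $\omega=\frac1{12}(1,1,1,-3)$, written in the coordinates of $A_3$. Note that $12\omega$ lies in the coroot lattice.

The first summand gives two orbits of type $(4,3,2)$, with $\omega_O=\omega$ and $\kappa_O=6$, and two orbits of type $(4,2)$, with $\omega_O=-3\omega$ and $\kappa_O=2$. The second gives their negatives. Up to sign, the third gives one orbit of type $(6,3)$ and one of type $(3,2,2)$, each with $\omega_O=2\omega$ and $\kappa_O$ even. Therefore $\xi\in4\Z\,\omega$, and $\langle Q,\xi\rangle\subset\frac13\Z$.

\subsection{Assembly of the results}

\begin{proof}[Proof of Theorem \ref{precise}]
If $\Phi$ is irreducible, we have shown that every $J_\ell(\mu)$ is even. In general, write $\mu_i$, $D_i$ and $J_{\ell,i}$ for the data of the irreducible components. Then
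\[
J_\ell(\mu)=\sum_iJ_{\ell,i}(\mu_i)\prod_{j\neq i}D_j(\mu_j).
\]
Some $D_j(\mu_j)$ is even. This makes the terms with $i\neq j$ even, and the term with $i=j$ is even by the irreducible case. Now apply \eqref{sumformula}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $L/K_{\mathfrak p}$ be a finite unramified extension which splits $G$. As a module for the derived Lie algebra, $V\otimes L$ is isomorphic to $V(\lambda)\otimes L$ for a self-dual weight $\lambda$. Its invariant form is a scalar multiple of the one in Lemma \ref{compare}. As the dimension is even, $\det V=\pm\Delta(\lambda)$ in $L^\times/L^{\times2}$. This class has even valuation by Theorem \ref{precise}. Since $L/K_{\mathfrak p}$ is unramified, $\det V$ has even valuation at $\mathfrak p$.
\end{proof}

\appendix

\section{Some eigenvalues of sums of reflections}

Here we compute the integers $\kappa_O$ of \eqref{kappa}. Components of $\Psi$ orthogonal to $O$ play no role and may be discarded. We write $\delta(x)$ for the Vandermonde polynomial in $x=(x_1,\dots,x_m)$, and $y=(y_1,\dots,y_{m'})$ for a second set of variables.

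\begin{lemma}\label{appclassical}\
\begin{enumerate}
\item The sum of the reflections in the hyperplanes $x_a=y_b$ acts on $\delta(x)\delta(y)$ by $\min(m,m')$.
\item Every rational eigenvalue, on polynomials, of the sum of the reflections in the hyperplanes $x_a=\pm y_b$ is an even integer.
\item If $m$ is even, the sum of the reflections in the hyperplanes $x_a=0$ kills $\delta(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Compare the coefficients of $\prod x_a^{a-1}\prod y_b^{b-1}$. After $x_a$ and $y_b$ are interchanged, this monomial occurs in $\delta(x)\delta(y)$ only if $a=b$, and in that case it is unchanged.

(2) The two reflections for a given pair $(a,b)$ together send $x_a^iy_b^j$ to $(1+(-1)^{i+j})x_a^jy_b^i$. So the operator is twice an operator preserving $\Z[x,y]$.

(3) Every monomial of $\delta(x)$ is multiplied by $\sum_{i=0}^{m-1}(-1)^i=0$.
\end{proof}

If $\omega_O\neq0$, we can translate $x$ by a $W_\Psi$-fixed vector in \eqref{kappa}. This gives
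\begin{equation}\label{shift}
\kappa_OF(x)=\sum_{\alpha\in O}F\bigl(x-(x_\alpha-\tfrac12)\alpha\bigr).
\end{equation}

Suppose that $\Phi$ is simply laced. The projection of $O$ to a component of $\Psi$ is then zero or the set of weights of a minuscule representation. The \emph{type} of $O$ is the list of the dimensions of these representations. In our applications $d=2,3,4$ stands for the standard representation of $A_{d-1}$ or its dual, and $6$ stands for the vector representation of $A_3=D_3$. The type determines $O$ and the relevant components up to isometry, and so it determines $\kappa_O$.

\begin{lemma}\label{appsimplylaced}
We have $\kappa_O=1$ for the types $(2)$ and $(4)$, and $\kappa_O=2$ for the types $(2,2)$, $(3,2)$ and $(4,2)$. For the types $(2,2,2)$, $(3,2,2)$, $(6,2)$ and $(6,3)$, the number $\kappa_O$ is even. Finally, $\kappa_O=6$ for the type $(4,3,2)$, and $\kappa_O=3$ for the type $(3,3,2)$.
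\end{lemma}

\begin{proof}
The first sentence is Lemma \ref{appclassical}(1). The second is Lemma \ref{appclassical}(2) for $\Psi=A_{m-1}D_{m'}$ with $m,m'\in\{2,3\}$. In the last two cases $\omega_O\neq0$, since the projection of a root to the span of $\Psi$ has squared length $\frac34+\frac23+\frac12$ or $\frac23+\frac23+\frac12$, which is less than $2$. We evaluate at the Weyl vector $x=\rho_\Psi$.

For the type $(4,3,2)$, the values of $x_\alpha$ are the sums $a+b+c$ with
\[
a\in\{\pm\tfrac12,\pm\tfrac32\},\qquad b\in\{0,\pm1\},\qquad c\in\{\pm\tfrac12\}.
\]
These are integers. If $x_\alpha\neq0$, then $s_\alpha x$ projects to a weight of $\Psi$ shorter than $\rho_\Psi$, so $F(s_\alpha x)=0$. By \eqref{kappa}, $\kappa_O$ is the number of solutions of $a+b+c=0$, which is $6$.

For the type $(3,3,2)$, index the roots by $a,b\in\{0,\pm1\}$ and $c=\pm\frac12$, and put $s=a+b+c-\frac12$. Then \eqref{shift} reads
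\[
\kappa_O=\sum_{a,b,c}p_a(s)\,p_b(s)\Bigl(1-\frac s{2c}\Bigr),\qquad p_a(s)=\prod_{a'\in\{0,\pm1\}\setminus\{a\}}\frac{a-s-a'}{a-a'}.
\]
The five terms with $s=0$ are equal to $1$. Any other non-zero term has $|a-s|\geq2$ and $|b-s|\geq2$, which forces $(a,b,c)=(-1,-1,-\frac12)$. That term is $-2$.
\end{proof}

\begin{lemma}\label{appF4}
In the coordinates of Case 5, the orbit with coroots $y_1+y_2+y_3-2y_i\pm z$ has $\kappa_O=-1$.
\end{lemma}

\begin{proof}
Here $F$ is a multiple of $\delta(y)z$. Up to a common translation of the $y_j$, subtracting $s\alpha$ replaces $y_i$ by $y_i+s$ and $z$ by $z\mp s/2$. Apply \eqref{shift} at $y=(1,0,-1)$ and $z=\frac12$.

With the upper sign we have $s=-2y_i$, so $y_i$ becomes $-y_i$. Only $y_i=0$ survives, and it contributes $1$ to $\kappa_O$. With the lower sign we have $s=-2y_i-1$, so $y_i$ becomes $-y_i-1$. Only $y_i=1$ survives. It leaves $\delta(y)$ unchanged and replaces $z$ by $-1$, so it contributes $-2$.
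\end{proof}

\end{document}
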